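\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\pOrd}{\operatorname{p-Ord}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Finite subgroups and extensions of invariant random orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F60; 37A15}
\keywords{Orders on groups, Random orders, Modular group}

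\begin{document}

\begin{abstract}
Glasner, Lin and Meyerovitch proved that no invariant random total order on
$\SL_3(\Z)$ extends the partial order generated by the six standard unipotent
matrices. We give a proof in a few lines, by comparing the least elements of a
subgroup of order $4$ and a subgroup of order $6$. It needs only two of the six
matrices and works already in $\SL_2(\Z)$. We also show that the space of
extensions is a union of four wandering sets, and that non-extendability lifts
along epimorphisms, which answers a question of Alpeev.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a left-invariant partial order on a group extends to a left-invariant
total order is a classical problem. Rhemtulla \cite{Rh} and Formanek \cite{Fo}
showed that it always does in a torsion-free locally nilpotent group. In a group
with torsion it never does. One gains a good deal of freedom by letting the total
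order be random and asking only that its distribution be invariant. Such
\emph{invariant random orders} exist on every countable group, and they have been
used in entropy theory at least since the work of Kieffer \cite{Ki}. On an
amenable group every invariant partial order extends to one of them, and Alpeev,
Meyerovitch and Ryu \cite{AMR} asked whether this remains true for all groups.

Glasner, Lin and Meyerovitch \cite[Theorem 3.1 and Proposition 3.9]{GLM} showed
that it does not. Their counterexample is the order on $\SL_3(\Z)$ generated by
the standard unipotent matrices. Their proof adapts Witte Morris' theorem
\cite{Wi} on the non-orderability of this group and its subgroups of finite
index. It introduces four senses in which one element can be much larger than
another, and propagates these around a cycle of six Heisenberg subgroups. A
recurrence argument then covers the space of extensions by countably many
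wandering sets. Alpeev \cite{Al} transferred that proof to the free group, and
deduced with the help of the Gaboriau--Lyons theorem \cite{GL} that every
non-amenable countable group carries a non-extendable invariant random partial
order. We know of no other proof of the theorem on $\SL_3(\Z)$.

The purpose of this note is to show that the theorem follows from a count. In an
invariant random order, the identity is the least element of a finite subgroup
$F$ with probability exactly $1/|F|$. We exhibit subgroups $H$ and $K$, of orders
$4$ and $6$, such that in any extension of the given partial order the identity
is least in $K$ whenever it is least in $H$. A random extension would therefore
give $1/4\le 1/6$.

The note is arranged as follows. Section~\ref{sec:def} fixes notation and records
the counting lemma. In Section~\ref{sec:main} we prove the theorem, for every
countable group containing $\SL_2(\Z)$; the complete argument consists of
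Lemma~\ref{lem:count} and the proof of Theorem~\ref{thm:main}. We then recover
the statement of \cite{GLM} about wandering sets in a sharper form. In
Section~\ref{sec:lift} we show that non-extendable orders pull back to
non-extendable orders. This answers \cite[Question 1.1]{Al} and gives a short
proof of Alpeev's theorem on the free group. Section~\ref{sec:further} contains
some comments and a question.

\begin{remark}
The ingredients are classical. Lemma~\ref{lem:count} is the probabilistic form of
the fact that orderable groups are torsion free, and our use of it is an
elementary instance of the mass transport principle \cite{Ha,BLPS}. The subgroups
$H$ and $K$ are the factors in the usual amalgam decomposition of $\SL_2(\Z)$
\cite[\S I.4.2]{Se}. Neither the principle nor the decomposition is needed to
check the proofs.
\end{remark}

\section{Definitions and a counting lemma}\label{sec:def}

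\subsubsection*{Orders and their extensions}
Throughout, $\G$ is a countable group with identity $e$, and all orders are
strict. We write $\pOrd(\G)$ and $\Ord(\G)$ for the spaces of partial and of
total orders on $\G$, both closed in $\{0,1\}^{\G\times\G}$. The group acts on
them by
\[
x\,(g\cdot{\prec})\,y \iff g^{-1}x\prec g^{-1}y .
\]
A subsemigroup $S\subset\G$ with $e\notin S$ defines a left-invariant partial
order, in which $x\sqsubset y$ means $x^{-1}y\in S$. If $S$ is generated as a
semigroup by a set $A$, we say that $A$ \emph{generates} this order. The set of
total orders containing a partial order $\sqsubset$ is denoted by
$\Ext(\sqsubset)$. It is $\G$-invariant when $\sqsubset$ is left-invariant.

\begin{definition}
An \emph{invariant random order}, or IRO, is a $\G$-invariant Borel probability
measure $\mu$ on $\Ord(\G)$. It is a \emph{random extension} of a left-invariant
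partial order $\sqsubset$ if $\mu(\Ext(\sqsubset))=1$.
\end{definition}

\subsubsection*{Least elements of finite subgroups}
For a finite subgroup $F<\G$ put
\[
L_F=\{{\prec}\in\Ord(\G) \mid e \text{ is the $\prec$-least element of } F\}.
\]
This set is clopen. Its translate $gL_F$ consists of the orders in which $g$ is
the least element of the coset $gF$.

\begin{lemma}\label{lem:count}
The sets $fL_F$, $f\in F$, partition $\Ord(\G)$. Hence $\mu(L_F)=1/|F|$ for every
IRO $\mu$.
\end{lemma}

\begin{proof}
In every total order, $F$ has exactly one least element. The $|F|$ sets in the
partition are translates of one another, so they have equal measure.
\end{proof}

\section{Non-extendable orders on $\SL_2(\Z)$ and $\SL_3(\Z)$}\label{sec:main}

Let $\G$ be any countable group containing $\SL_2(\Z)$, and set
\[
a=\mat1101,\qquad b=\mat1011,\qquad w=\mat01{-1}0 .
\]
Minus signs are always taken inside $\SL_2(\Z)$. For $n\ge 2$ we regard
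$\SL_2(\Z)$ as the upper left block of $\SL_n(\Z)$. Then $a$ and $b$ are two of
the standard unipotents $I+E_{ij}$, $i\ne j$.

\begin{thm}\label{thm:main}
There is no IRO on $\G$ for which $e\prec a$ and $e\prec b$ almost surely. In
particular, for every $n\ge2$, the partial order on $\SL_n(\Z)$ generated by the
standard unipotents has no random extension.
\end{thm}

\begin{remark}
For $n=3$, the second assertion is the theorem of Glasner, Lin and Meyerovitch,
in the strong form given by \cite[Proposition 3.9]{GLM}. It implies the
formulation in \cite[Theorem 3.1]{GLM}, where all non-identity matrices with
non-negative entries are required to be positive.
\end{remark}

\begin{proof}
Multiplying matrices, we find
\[
w^2=-e,\qquad wb=\mat11{-1}0,\qquad (wb)^2=\mat01{-1}{-1}=wa,\qquad (wb)^3=-e .
\]
Therefore
\[
H=\langle w\rangle=\{\pm e,\ \pm w\}
\qquad\text{and}\qquad
K=\langle wb\rangle=\{\pm e,\ \pm wa,\ \pm wb\}
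\]
are subgroups of orders $4$ and $6$.

Suppose that $\mu$ is an IRO with $e\prec a$ and $e\prec b$ almost surely. By
invariance, almost surely
\begin{equation}\label{eq:four}
x\prec xa \quad\text{and}\quad x\prec xb \qquad\text{for } x=w \text{ and for } x=-w .
\end{equation}
If an order satisfies \eqref{eq:four} and $e$ is least in $H$, then $e$ precedes
$-e$ and $\pm w$, and so it also precedes $\pm wa$ and $\pm wb$. That is, $e$ is
least in $K$. By Lemma~\ref{lem:count},
\[
\tfrac14=\mu(L_H)\le\mu(L_K)=\tfrac16 ,
\]
a contradiction.
\end{proof}

There is a simple picture behind this computation. The group $\SL_2(\Z)$ acts on
a trivalent tree whose vertices are the cosets $gK$ and whose edges are the
cosets $gH$. Suppose a total order satisfies $x\prec xa$ and $x\prec xb$ for all
$x$. Send each edge to the endpoint that contains its least element. By the
argument above, that element is also least in the endpoint, so no vertex receives
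two edges. But the tree has three edges for every two vertices, and an invariant
measure has to respect this ratio.

Glasner, Lin and Meyerovitch also prove a statement that involves no measure.
Call a set $M\subset\Ord(\G)$ \emph{wandering} if, for some $g\in\G$, the
translates $g^nM$, $n\in\Z$, are pairwise disjoint. They show that the space of
extensions of their order is a countable union of wandering sets
\cite[Proposition 3.9]{GLM}. In fact four sets suffice, and they can be written
down.

\begin{prop}\label{prop:wandering}
Let $\sqsubset$ be a left-invariant partial order on $\G$ with $e\sqsubset a$ and
$e\sqsubset b$, and let $M=L_H\cap\Ext(\sqsubset)$. Then the four sets $hM$,
$h\in H$, are wandering, and they partition $\Ext(\sqsubset)$.
\end{prop}

\begin{proof}
They form a partition by Lemma~\ref{lem:count}. Let
\[
c=\mat0{-1}12,\qquad\text{so that}\qquad c^n=\mat{1-n}{-n}{n}{1+n}
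\quad\text{for all } n\in\Z .
\]
For $n\ge1$ we have
\[
wc^n=\mat{n}{n+1}{n-1}{n}=ab^{n-1}a,\qquad
w^{-1}c^{-n}=\mat{n}{n-1}{n+1}{n}=ba^{n-1}b .
\]
Both are $\sqsubset$-positive, so $w^{-1}\sqsubset c^n$ and $c^nw\sqsubset e$. In
an order belonging to $M\cap c^nM$, the element $e$ would be least in $H$ and
$c^n$ would be least in $c^nH$. This would give the cycle
\[
e\prec w^{-1}\prec c^n\prec c^nw\prec e .
\]
Hence $M\cap c^nM=\emptyset$ for all $n\ge1$. So $M$ is wandering under $c$, and
$hM$ is wandering under $hch^{-1}$.
\end{proof}

\section{Lifting non-extendable orders}\label{sec:lift}

Although our proof uses torsion, its conclusion passes to the free group. The
reason is general, and it applies to random partial orders as well.

An \emph{invariant random partial order} on $\G$ is an invariant Borel
probability measure $\nu$ on $\pOrd(\G)$. As in \cite{AMR,GLM}, we call $\nu$
\emph{extendable} if it is the second marginal of an invariant probability
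measure on $\Ord(\G)\times\pOrd(\G)$ that is carried by the pairs
$({\prec},{\sqsubset})$ with ${\prec}\in\Ext(\sqsubset)$. The Dirac measure at a
left-invariant order $\sqsubset$ is extendable exactly when $\sqsubset$ has a
random extension.

Let $\pi:\Lambda\to\G$ be an epimorphism of countable groups. For
${\sqsubset}\in\pOrd(\G)$, define $\pi^*{\sqsubset}\in\pOrd(\Lambda)$ by letting
$x$ precede $y$ when $\pi(x)\sqsubset\pi(y)$. We write $\pi^*\nu$ for the image
of $\nu$ under this map. The following answers \cite[Question 1.1]{Al}. That
question is phrased for right-invariant orders, and inversion in the group
exchanges the two conventions.

\begin{prop}\label{prop:lift}
If $\pi^*\nu$ is extendable, then so is $\nu$.
\end{prop}

\begin{proof}
We compare two fibers of $\pi$ by how far down they reach. For
${\prec}\in\Ord(\Lambda)$ and $g\in\G$, let
\[
U_\prec(g)=\{y\in\Lambda \mid x\preceq y \text{ for some } x\in\pi^{-1}(g)\}.
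\]
These sets are upward closed in a total order, so any two of them are nested.
Given also ${<}\in\Ord(\G)$, define a total order $\Phi({\prec},{<})$ on $\G$ by
letting $g$ precede $h$ when
\[
U_\prec(g)\supsetneq U_\prec(h),\qquad\text{or}\qquad
U_\prec(g)=U_\prec(h)\ \text{ and }\ g<h .
\]
The map $\Phi$ is Borel. Let $\Lambda$ act on orders on $\G$ through $\pi$. Since
$U_{\lambda\cdot\prec}(\pi(\lambda)g)=\lambda U_\prec(g)$, the map $\Phi$ is
$\Lambda$-equivariant.

Suppose that $\prec$ extends $\pi^*{\sqsubset}$ and that $g\sqsubset h$. Then
every point of $\pi^{-1}(g)$ precedes every point of $\pi^{-1}(h)$. So
$U_\prec(g)$ contains $U_\prec(h)$, and the difference contains the nonempty set
$\pi^{-1}(g)$. Thus $\Phi({\prec},{<})$ extends $\sqsubset$, whatever the order
$<$ is.

The map $\pi^*$ is continuous, equivariant and injective. The hypothesis
therefore provides a $\Lambda$-invariant probability measure $\theta$ on
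$\Ord(\Lambda)\times\pOrd(\G)$, with second marginal $\nu$, such that almost
surely $\prec$ extends $\pi^*{\sqsubset}$. Let $\eta$ be any IRO on $\G$, for
instance the one obtained by sorting independent uniform labels. Push
$\theta\times\eta$ forward under
\[
({\prec},{\sqsubset},{<})\longmapsto(\Phi({\prec},{<}),{\sqsubset}).
\]
The resulting measure is $\G$-invariant because $\pi$ is onto, and it shows that
$\nu$ is extendable.
\end{proof}

\begin{cor}[Alpeev {\cite[Section 3]{Al}}]
The free group $F_2$ has a left-invariant partial order with no random extension.
\end{cor}

\begin{proof}
The matrices $a$ and $b$ generate $\SL_2(\Z)$, so they define an epimorphism
$F_2\to\SL_2(\Z)$. Pull back the order that they generate, and apply
Theorem~\ref{thm:main} and Proposition~\ref{prop:lift}.
\end{proof}

\section{Further remarks and a question}\label{sec:further}

\subsection{The role of torsion}
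In Theorem~\ref{thm:main} one cannot replace $a,b$ by $a^k,b^k$ with $k\ge2$.
These powers freely generate a free group, which has a left-invariant total order
making both of them positive, and an IRO on a subgroup always extends to the
whole group \cite[Proposition 2.5]{GLM}. Our argument also says nothing about the
non-orderability of torsion-free subgroups of finite index in $\SL_3(\Z)$, for
which the method of \cite{Wi} was designed.

\subsection{Approximate extensions}
The proof of Theorem~\ref{thm:main} is quantitative. For an arbitrary IRO $\mu$
on $\G$, the set $L_H\setminus L_K$ has measure at least
$\frac14-\frac16=\frac1{12}$. On this set, one of the four inequalities
\eqref{eq:four} fails. By invariance, two of them fail with probability
$\mu(a\prec e)$ each, and the other two with probability $\mu(b\prec e)$ each.
Hence
\[
\mu(a\prec e)+\mu(b\prec e)\ge\tfrac1{24}.
\]
We have not tried to optimize this bound.

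\begin{quest}
What is the minimum of $\mu(a\prec e)+\mu(b\prec e)$ over all invariant random
orders $\mu$ on $\SL_2(\Z)$?
\end{quest}

\end{document}
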